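\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tor}{\mathsf{tor}}
\newcommand{\rk}{\operatorname{rk}}

\title{The geography of Abelian fibered nano-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan and Pietromonaco call a Calabi-Yau threefold with $h^{1,1}+h^{2,1}\le 6$ a nano-manifold, and they construct examples with $(h^{1,1},h^{2,1})=(4,0)$ which are fibered by Abelian surfaces. We determine the Hodge numbers of all Abelian fibered nano-manifolds. They are exactly the thirteen pairs with $h^{1,1}\ge\max(2,h^{2,1})$.

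The five rigid pairs, including the smallest pair $(2,0)$, are realized by simply connected threefolds with a banana fiber. If every singular fiber is required to be a banana fiber, then exactly three pairs remain: $(4,0)$, $(5,0)$ and $(6,0)$.
\end{abstract}

\maketitle

\section{Introduction: the Hodge numbers of Abelian fibered Calabi-Yau threefolds}

By a \emph{CY3} we mean a smooth complex projective threefold with trivial canonical bundle and $b_1=0$. Its \emph{height} is $h^{1,1}+h^{2,1}$, and following \cite{BP} it is a \emph{nano-manifold} if the height is at most six. It is \emph{Abelian fibered} if it has a morphism to $\PP^1$ whose general fiber is an Abelian surface.

Bryan and Pietromonaco \cite[Theorem~1]{BP} construct four Abelian fibered nano-manifolds with Hodge numbers $(h^{1,1},h^{2,1})=(4,0)$. We find all the pairs that can replace $(4,0)$ in this statement. We do not treat the enumerative and arithmetic questions of \cite{BP}.

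\subsection{Geography}
CY3s of small height are surveyed in \cite{CCM,Davies}. Height two is attained by Braun's threefolds with Hodge numbers $(1,1)$ \cite{Braun}, and by a threefold of Freitag and Salvati Manni with Hodge numbers $(2,0)$ \cite{FSM}. Among Abelian fibered CY3s, Gross and Popescu found the pair $(2,2)$ \cite{GP}. Free quotients of Schoen's threefold give $(3,3)$ and $(2,2)$ \cite{BD,Davies,BP}.

\begin{theorem}\label{thm:main}
Every Abelian fibered CY3 satisfies $h^{1,1}\ge\max(2,h^{2,1})$. Conversely, every pair of height at most six which satisfies this inequality occurs. The Hodge numbers of Abelian fibered nano-manifolds are therefore exactly
\[
\begin{array}{ccccc}
&(3,3)\\
(2,2)&(3,2)&(4,2)\\
(2,1)&(3,1)&(4,1)&(5,1)\\
(2,0)&(3,0)&(4,0)&(5,0)&(6,0).
\end{array}
\]
\end{theorem}

We know of no earlier CY3, fibered or not, with Hodge numbers $(2,1)$.

\subsection{Simply connected examples}
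The examples of \cite{BP,Braun,FSM} just mentioned are free quotients. The least height of a simply connected CY3 that we know of in the literature is four \cite{GP,Shen}.

By a \emph{banana fiber} we mean an irreducible special fiber of a smooth Mumford degeneration of Abelian surfaces with two dimensional torus (see Section~\ref{sec:construction}). Its smooth locus is $\CC^*\times\CC^*$. Its singular locus is a banana configuration \cite{Bryan}, that is, three rational curves through the same two points.

\begin{theorem}\label{thm:rigid}
For each $h\in\{2,3,4,5,6\}$ there is a simply connected Abelian fibered CY3 $X_h$ which has a banana fiber and satisfies
\[
h^{1,1}(X_h)=h,\qquad h^{2,1}(X_h)=0 .
\]
The fibration of $X_2$ has a section and six singular fibers. All six are irreducible and two are banana fibers.
\end{theorem}

\subsection{Threefolds of banana type}
We say that an Abelian fibered CY3 is \emph{of banana type} if all of its singular fibers are banana fibers. The four rigid threefolds of \cite{BP} have this property. The threefolds $X_h$ do not, and the next theorem shows that for $h<4$ this cannot be avoided.

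\begin{theorem}\label{thm:banana}
The Hodge numbers of nano-manifolds of banana type are exactly $(4,0)$, $(5,0)$ and $(6,0)$. In particular, every such threefold is rigid. The pair $(6,0)$ is realized by a simply connected one.
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:inequality} proves the inequality of Theorem~\ref{thm:main}. Section~\ref{sec:construction} compactifies a family of Abelian surfaces to a CY3, and shows how an isogeny changes the number of components of its fibers. We apply this to products of elliptic curves in Section~\ref{sec:products} and to Jacobians of genus two curves in Section~\ref{sec:pencils}, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:rigid}. Theorem~\ref{thm:banana} is proved in Section~\ref{sec:banana}.

\section{The cohomology of an Abelian fibration}\label{sec:inequality}

Let $X$ be a smooth projective threefold and let $\pi:X\to\PP^1$ have Abelian general fiber $F$. Let $j:U\hookrightarrow\PP^1$ be the locus of smooth fibers. Write $V=H_1(F,\QQ)$, $\Gamma$ for the monodromy group, $T_t$ for the local monodromy at $t$, and $m_t$ for the number of components of the fiber $F_t$. Put
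\[
r_t=\rk(T_t-1),\qquad \rho=\dim(\wedge^2V)^\Gamma .
\]
A polarization identifies $V$ with its dual.

\begin{lemma}\label{lem:decomposition}
We have $b_1(X)=\dim V^\Gamma$. If this is zero, then
\begin{equation}\label{eqn:b2}
b_2(X)=\rho-7+\sum_t(r_t+m_t-1).
\end{equation}
If no nonzero class in $H^3(X,\QQ)$ is supported on $F_t$, then $e(F_t)\ge0$.
\end{lemma}

\begin{proof}
The decomposition theorem \cite{BBD} gives
\[
R\pi_*\QQ\cong\bigoplus_{i=0}^4j_*(\wedge^iV)[-i]\ \oplus\ \bigoplus_t\bigoplus_{i=2}^4K^i_t[-i],
\]
where $K^i_t$ is a vector space placed at $t$ and is dual to $K_t^{6-i}$. Since $H^4(F_t,\QQ)=\QQ^{m_t}$, both $K^4_t$ and $K^2_t$ have dimension $m_t-1$. The formula for $b_1$ is immediate. If $V^\Gamma=0$, then $j_*V$ has cohomology only in degree one, and its Euler characteristic gives $h^1(j_*V)=\sum r_t-8$. Hence $b_2=1+(\sum r_t-8)+\rho+\sum(m_t-1)$.

The hypothesis of the last statement implies $K_t^3=0$. With $a=\dim V^{T_t}$, we then have
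\[
e(F_t)\ge 2-2a+\dim(\wedge^2V)^{T_t}.
\]
The right side is zero for $a=4$. For $a<4$, the polarization is an invariant which does not lie in $\wedge^2(V^{T_t})$. The right side is then at least $3-2a+\binom a2=\frac12(a-2)(a-3)\ge0$.
\end{proof}

A CY3 has $h^{2,0}=0$. In that case \eqref{eqn:b2} computes $h^{1,1}$, and every class in $(\wedge^2V)^\Gamma$ is a Hodge class, since it comes from $H^2(X)$.

\begin{proposition}\label{prop:inequality}
An Abelian fibered CY3 $X$ has $h^{1,1}\ge\max(2,h^{2,1})$.
\end{proposition}

\begin{proof}
The fiber class and an ample class are independent, so $h^{1,1}\ge2$. It remains to show that $e(X)=2(h^{1,1}-h^{2,1})$ is non-negative.

By \cite[Theorem~1.1]{BDF}, a fibration of a smooth projective variety with torsion canonical bundle and $H^2(\OO)=0$ onto a projective base extends to every small deformation. We may therefore replace $X$ by a very general member of its Kuranishi family, whose base is smooth by the Bogomolov-Tian-Todorov theorem.

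Let $\Omega$ be a holomorphic volume form on this family, and let $\kappa\ne0$ be a flat rational class in $H^3$. The form $\Omega$ and its first derivatives span $H^{3,0}\oplus H^{2,1}$, and a nonzero real class cannot be orthogonal to this space. So the period $\int\kappa\wedge\Omega$ does not vanish identically. There are countably many $\kappa$, so on the very general member $X$ all of these periods are nonzero.

A class supported on a fiber has period zero, because $\Omega$ restricts to zero in the cohomology of any surface. Lemma~\ref{lem:decomposition} now gives $e(X)=\sum_te(F_t)\ge0$.
\end{proof}

\section{The construction of a CY3 from a lattice}\label{sec:construction}

\subsection{Compactification}
Let $A\to U$ be a polarized Abelian scheme of relative dimension two over a Zariski open subset of $\PP^1$. Let $\Lambda$ be the first integral homology of a fiber. We use the notation $V,\Gamma,T_t,r_t,\rho$ as before, and we assume that each $t\notin U$ is of one of the following two kinds.

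\begin{itemize}
\item A \emph{cusp} of rank $r_t$: the operator $N_t=T_t-1$ is nonzero and $N_t^2=0$. We put $W_t=N_tV$ and
\[
m_t=[\Lambda\cap W_t:N_t\Lambda].
\]
The polarization gives a positive definite form $q_t(N_tv)=|\langle N_tv,v\rangle|$ on $W_t$.
\item A \emph{reflection point}: $T_t^2=1$ and $r_t=2$. We put $m_t=1$ if $\Lambda^{T_t}\ne(1+T_t)\Lambda$, and $m_t=2$ otherwise.
\end{itemize}

Let $b$ be the number of reflection points, and let $\mathcal P$ be $\PP^1$ with an orbifold point of order two at each of them. Then $A$ has a semi-Abelian model over $\mathcal P$. We write $\lambda$ for its line bundle of invariant 2-forms, and call $\deg\lambda$ the \emph{Hodge degree}. It is an isogeny invariant.

\begin{proposition}\label{prop:construction}
Suppose that $V^\Gamma=0$, that the Hodge degree is $2-b/2$, and that
\begin{equation}\tag{P}
\text{at each cusp of rank two, no orthogonal basis of $\Lambda\cap W_t$ has a member in $N_t\Lambda$.}
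\end{equation}
Then some $A$-torsor over $U$ compactifies to a CY3 $X\to\PP^1$ whose fiber over $t$ has $m_t$ components. The number $h^{1,1}(X)$ is given by \eqref{eqn:b2}, and
\begin{equation}\label{eqn:euler}
h^{1,1}(X)-h^{2,1}(X)=\sum_{\text{cusps of rank two}}m_t .
\end{equation}
If $b=0$, the fibration has a section. If $b\le1$, then $\pi_1(X)$ is a quotient of $\Lambda/\sum_{\text{cusps}}(\Lambda\cap W_t)$.
\end{proposition}

\begin{proof}
Fix a symmetric ample line bundle $L$ on $A$, rigidified along the zero section, which induces a multiple of the polarization. We first give models over a disc with coordinate $s$ centered at $t$.

\emph{Cusps.} The torus in the semi-Abelian reduction has cocharacter lattice $\Lambda\cap W_t$, and the valuations of the periods form the sublattice $N_t\Lambda$. We use Mumford's construction \cite{Mumford}, \cite[Chapter~III and \S VI.1]{FC}, \cite[\S3]{Kunnemann}. Its input is a convex piecewise linear function $\varphi$ on $W_t\otimes\RR$, rational on $\Lambda\cap W_t$, such that $\varphi-q_t/2$ is $N_t\Lambda$-periodic and the domains of linearity are unimodular lattice simplices. Its output is a smooth model over the disc with the following properties:
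\begin{itemize}
\item the zero section extends, and a power of $L$ extends to a relatively ample bundle;
\item the special fiber is reduced with normal crossings, and its dual complex is the subdivision modulo $N_t\Lambda$;
\item for a generator $\eta$ of $\lambda$, the form $\eta\wedge ds$ vanishes nowhere.
\end{itemize}

We take $\varphi$ to be the lower convex hull of the values of $q_t/2+\varepsilon u$ on $\Lambda\cap W_t$. Here $u$ is a generic $\QQ$-valued function on $(\Lambda\cap W_t)/N_t\Lambda$ and $\varepsilon$ is small and rational. For $\varepsilon=0$ this gives the Delaunay subdivision. Its cells are already unimodular simplices unless $r_t=2$ and the lattice has an orthogonal basis $e_1,e_2$. In that case the cells are rectangles. The rectangle at $w$ is cut along a diagonal as soon as
\[
u(w)+u(w+e_1+e_2)\ne u(w+e_1)+u(w+e_2),
\]
and by (P) this holds for generic $u$.

The special fiber has $m_t$ components. If $r_t=1$, they are ruled over an elliptic curve and $e(F_t)=0$. If $r_t=2$, then $e(F_t)$ is the number of triangles, which is $2m_t$. When $r_t=2$ and $m_t=1$ there are three edges and two triangles, and $F_t$ is a banana fiber.

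\emph{Reflection points.} After the base change $s=z^2$, the family extends to an Abelian scheme. The deck involution $\sigma$ acts on the central fiber by $T_t$, with determinant $-1$ on the tangent space. It therefore preserves $\eta\wedge dz$.

If $m_t=1$, choose $\ell_t\in\Lambda^{T_t}$ outside $(1+T_t)\Lambda$, and divide by the involution $x\mapsto\sigma x+\ell_t/2$. It acts freely. Indeed, if $T_tx+\ell_t/2=x+\ell$ with $\ell\in\Lambda$, then applying $1+T_t$ gives $\ell_t=(1+T_t)\ell$. The quotient is smooth and has an irreducible double fiber.

If $m_t=2$, put $\ell_t=0$. Every lattice with an involution is a sum of trivial, sign and regular representations. Here there is no trivial summand and $r_t=2$, so $\Lambda$ is a sum of two regular representations. The fixed locus of $\sigma$ is then a single elliptic curve. We divide by $\sigma$ and blow up the resulting curve of $A_1$ singularities. This is crepant, and the fiber has two components. In both cases $e(F_t)=0$.

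\emph{Gluing.} Number the points outside $U$ so that $T_1\cdots T_k=1$, and put $\ell_t=0$ at the cusps. We want $v_t\in V$ such that the affine maps
\[
\widetilde T_t(v)=T_tv+\ell_t/2+(1-T_t)v_t
\]
have product $1$. These exist because
\[
\sum_tT_1\cdots T_{t-1}(1-T_t)V=\sum_t(1-T_t)V=V .
\]
If $b=0$, we take all $v_t=0$. Let $\pi_1(U)$ act through the $\widetilde T_t$ on the pullback of $A$ to the universal cover of $U$. The action is holomorphic, since rational vectors define torsion sections. The quotient $X_U$ is an $A$-torsor. Translation by $v_t$ identifies it, over a punctured disc at $t$, with the model above. Gluing gives a compact complex manifold $X\to\PP^1$.

For $n$ sufficiently divisible, multiplication by $n$ is a finite map $X_U\to A$. In each local identification, the pullback of $L$ becomes $[n]^*L\cong L^{n^2}$. A power of it extends to a relatively ample bundle on each model, after subtracting the exceptional divisor when there is one. Thus $X$ is projective.

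By the local descriptions, $K_X$ is the pullback of $\lambda\otimes K_{\mathcal P}$. This is a line bundle on $\PP^1$ of degree $\deg\lambda-2+b/2=0$. By Lemma~\ref{lem:decomposition}, $X$ is a CY3 and \eqref{eqn:b2} holds. Summing the numbers $e(F_t)$ gives \eqref{eqn:euler}.

Finally, $\pi_1(X_U)$ surjects onto $\pi_1(X)$. It is generated by $\Lambda$ and by the lifts $\widetilde T_t$ of the loops in $U$, whose product is $1$. At a cusp, $\widetilde T_t$ bounds the local zero section, and the cocharacters $\Lambda\cap W_t$ bound discs in the toric charts. If $b\le1$, then all the $\widetilde T_t$ become trivial, and the last assertion follows.
\end{proof}

\subsection{Isogenies}\label{subsec:isogenies}
Let $J\to U$ be a principally polarized family with lattice $H$. Let $G\subset V/H$ be a finite $\Gamma$-stable group of torsion points. The lattice
\[
\Lambda=G^\perp=\{v\in H:\langle g,v\rangle\in\ZZ\text{ for all }g\in G\}
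\]
defines a family $A$ isogenous to $J$, and we give $A$ the induced polarization.

At a cusp, $\Phi_t=(H\cap W_t)/N_tH$ is the component group of the N\'eron model of $J$ \cite{SGA7}. We call $g$ \emph{narrow} at $t$ if it pairs trivially with $H\cap W_t$. Equivalently, $g$ is single valued near $t$ and specializes into the identity component. We call $g$ \emph{toric} at $t$ if it pairs trivially with $H\cap\ker N_t$, or equivalently if it specializes into the torus. Let $G_t^\tor\subset G^0_t\subset G$ be the subgroups of toric and of narrow elements. They coincide when $r_t=2$.

\begin{lemma}\label{lem:index}
\begin{enumerate}
\item At a cusp, the lattice $\Lambda$ has
\[
m_t=\frac{|\Phi_t|\cdot|G_t^\tor|}{[G:G^0_t]} .
\]
If $T_t$ fixes $G$ pointwise and $G$ surjects onto $\Phi_t$, then $\Lambda\cap W_t=N_tH$ and $m_t=|G^\tor_t|$.
\item At a reflection point, suppose that $H$ is a sum of regular representations of $T_t$, that $T_t$ fixes $G$ pointwise, and that $|G|$ is even. Then $\Lambda$ has $m_t=1$.
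\end{enumerate}
\end{lemma}

\begin{proof}
(1) The groups $G$ and $H/\Lambda$ are dual. Hence
\[
[H\cap W_t:\Lambda\cap W_t]=[G:G_t^0],\qquad [N_tH:N_t\Lambda]=[H:\Lambda+H\cap\ker N_t]=|G_t^\tor| ,
\]
which gives the formula. If $T_t$ fixes $G$, then $N_tH\subset\Lambda\cap W_t$. If $G$ also surjects onto $\Phi_t$, then these two lattices have the same index in $H\cap W_t$.

(2) Choose $v\in H$ of order two modulo $\Lambda$. As $T_t$ acts trivially on $H/\Lambda$, we have $(1+T_t)v\in\Lambda^{T_t}$. Suppose $(1+T_t)v=(1+T_t)\ell$ with $\ell\in\Lambda$. Then $v-\ell\in H\cap\ker(1+T_t)=(1-T_t)H\subset\Lambda$, a contradiction.
\end{proof}

\section{Seven pairs from fiber products}\label{sec:products}

Let $E\to\PP^1$ be the rational elliptic surface with singular fibers $I_6,I_3,I_2,I_1$ over points $p_6,p_3,p_2,p_1$. Its Mordell-Weil group is $\ZZ_6$ and surjects onto every component group \cite[\S2]{BP}. For a M\"obius transformation $\phi$, let
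\[
J=E\times_{\PP^1}\phi^*E
\]
with the product polarization, and let $G$ be the diagonal copy of $\ZZ_6$. We always take $\phi$ generic subject to the conditions in the table below. The two factors then have different sets of singular fibers, so $\rho=2$. Moreover $V^\Gamma=0$, the Hodge degree is two, and $\sum r_t=8$.

If $\phi$ is an involution, it lifts to $J$ by exchanging the factors, and this lift preserves $G$. So $J$ and $G$ descend to $\PP^1/\phi$. The descended family has $\rho=1$, Hodge degree one, two reflection points, and again $\sum r_t=8$. Both reflection points have $m_t=1$ by Lemma~\ref{lem:index}(2).

At a cusp of rank one, $G$ injects into the factor with good reduction. Hence $G_t^\tor=0$ and $m_t=1$.

The cusps of rank two that we use have type $I_k\times I_1$ with $k=2$ or $3$, and Lemma~\ref{lem:index} gives $m_t=6/k$. The lattice $\Lambda\cap W_t=N_tH$ has an orthogonal basis with one vector from each factor, and this basis is unique up to signs and order. The sublattice $N_t\Lambda$ is the kernel of the character of $N_tH\cong H/(H\cap W_t)$ defined by a generator of $G_t^\tor$. That generator is nonzero in both factors, so (P) holds.

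Proposition~\ref{prop:construction} now gives the following CY3s.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
Base & Condition on $\phi$ & $m_t$ at cusps of rank two & $(h^{1,1},h^{2,1})$\\ \hline
$\PP^1$ & none & none & $(3,3)$\\
$\PP^1$ & $\phi(p_3)=p_1$ & $2$ & $(4,2)$\\
$\PP^1$ & involution, $\phi(p_3)=p_1$ & $2,2$ & $(5,1)$\\
$\PP^1/\phi$ & involution & none & $(2,2)$\\
$\PP^1/\phi$ & involution, $\phi(p_3)=p_1$ & $2$ & $(3,1)$\\
$\PP^1/\phi$ & involution, $\phi(p_2)=p_1$ & $3$ & $(4,1)$
\end{tabular}
\end{center}

The first and fourth rows have the Hodge numbers of the known quotients of Schoen's threefold. The other rows differ from them by the shifts that occur in Davies' hyperconifold transitions \cite[\S3.2]{Davies}.

For the seventh pair we use a group with nontrivial monodromy. Put $p_3=0$, $p_1=\infty$ and $\phi(t)=c^2/t$ with $c$ generic. The local system $E[2]$ is ramified exactly at $0$ and $\infty$. Its nonzero elements are thus a global section and two points labelled by the roots of $w^2=t$. Let $\psi:E[2]\to\phi^*E[2]$ fix the global section and send $w$ to $c/w$. Let $G$ be the sum of the diagonal $\ZZ_3$ and the graph of $\psi$. It has order $12$, and it descends to $\PP^1/\phi$ because $w\mapsto c/w$ is an involution.

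The cusps of rank one have $m_t=1$ as before. At the cusp of type $I_3\times I_1$ we have $|G_t^0|=2$, so $m_t=3\cdot2/6=1$. The lattice $N_tH$ is $\ZZ^2$ with the form $3x^2+y^2$, and $\Lambda\cap W_t$ is its sublattice $x\equiv y\bmod2$. This is hexagonal, so (P) holds.

At the reflection point $t=c$, the map $\psi$ is the identity, and $m_t=1$ by Lemma~\ref{lem:index}(2). At $t=-c$, it exchanges the classes modulo $2$ of a basis $e_1,e_2$ of $H_1(E_t,\ZZ)$. Localized at $2$, the lattice $\Lambda$ has the basis
\[
(e_1,e_2),\quad(e_2,e_1),\quad(2e_1,0),\quad(0,2e_1),
\]
which $T_t$ permutes freely. Hence $m_t=2$. The resulting CY3 has Hodge numbers $(3,2)$.

\section{Six pairs from pencils of genus two curves}\label{sec:pencils}

Relative Jacobians of genus two pencils were used to construct CY3s in \cite{Saito,DGS,Shen}. We choose pencils with very reducible fibers and many torsion points, and then remove components by an isogeny. The device of producing torsion by writing a sextic in two ways as a square plus a product of powers of linear forms is that of Flynn \cite{Flynn} and Lepr\'evost \cite{Leprevost}.

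\subsection{Generalities}\label{subsec:generalities}
Consider a pencil $y^2=f(x,t)$, where $f$ is a sextic in $x$. Let $J$ be its Jacobian and $Y\to\PP^1$ its relatively minimal regular model. A fiber in which $f$ has at most double roots is a stable curve. A node of it has \emph{length} $k$ if the branch curve $f=0$ has an $A_{k-1}$ point there, where $A_0$ means a smooth point. We meet two kinds of singular stable fiber.

\begin{itemize}
\item Type $I_k$ has one node, of length $k$. It is a cusp of rank one with $\Phi_t=\ZZ_k$.
\item Type $\theta(k_1,k_2,k_3)$ has three nodes, of lengths $k_1\le k_2\le k_3$. It is a cusp of rank two. By the Picard-Lefschetz formula, $N_tH$ has Gram matrix
\[
\begin{pmatrix}k_1+k_2&k_1\\k_1&k_1+k_3\end{pmatrix}.
\]
This is reduced and not diagonal, so $N_tH$ has no orthogonal basis. The group $\Phi_t$ has order $k_1k_2+k_2k_3+k_3k_1$, and it is cyclic if $\gcd(k_1,k_2,k_3)=1$.
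\end{itemize}

We use two tests on torsion points.
\begin{enumerate}
\item[(a)] A point of order two is given by a pair of roots of $f$. It pairs nontrivially with the vanishing cycle of a node if and only if exactly one of the two roots runs into that node. At a fiber $I_k$, it is toric if and only if both do.
\item[(b)] If two local sections specialize to distinct smooth points of a stable fiber $I_k$, then their difference is narrow. It is not toric, since it is nonzero on the elliptic normalization.
\end{enumerate}

If $f$ is quadratic in $t$, then $Y$ is birational to a conic bundle over the $x$-line. So $Y$ is rational and $V^\Gamma=0$. If moreover all fibers are stable, then $dx/y$ and $x\,dx/y$ are a basis of the Hodge bundle for finite $t$, and their multiples by $t$ are a basis at infinity. The Hodge degree is therefore two.

Suppose that $Y$ is rational and has a section. Let $M$ be the group of torsion sections of $J$. A section and the components of the fibers span a sublattice of the unimodular lattice $H^2(Y,\ZZ)$. This sublattice has corank $h^1(j_*V)=\sum r_t-8$. Its discriminant group is the sum $\bigoplus\Phi_t$ of the component groups, and the quotient by it is the Mordell-Weil group \cite{Shioda}, \cite[\S9.6]{BLR}. Unimodularity then gives:
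\begin{equation}\label{eqn:lattice}
\text{$M$ embeds in $\textstyle\bigoplus\Phi_t$ as an isotropic subgroup, and $M^\perp/M$ is generated by $\textstyle\sum r_t-8$ elements.}
\end{equation}

\subsection{Five pencils}
For $h=2,4,5,6$ we define
\begin{equation}\label{eqn:two squares}
f_h=(P+tQ)^2+4tR=(P-tQ)^2+4tx^\mu R
\end{equation}
by the following data. The two expressions agree because $PQ=(x^\mu-1)R$. Here $\tau=(1+\sqrt5)/2$ and $\bar\tau=1-\tau$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llllllll}
$h$&$\mu$&$P$&$Q$&$R$&$t=0$&$t=\infty$&$t=-1$\\ \hline
2&4&$x(x^2-1)$&$x^2+1$&$x$&$\theta(1,1,6)$&$\theta(1,1,6)$&smooth\\
4&3&$x(x^2+x+1)$&$x^3-1$&$x(x^2+x+1)$&$\theta(2,2,5)$&$\theta(1,2,2)$&$I_3$\\
5&4&$x(x^2-1)$&$(x-1)(x^2+1)$&$x(x-1)$&$\theta(1,2,6)$&$\theta(1,1,2)$&$I_4$\\
6&5&$x(x^2+\bar\tau x+1)$&$(x-1)(x^2+\tau x+1)$&$x$&$\theta(1,1,7)$&$\theta(1,1,1)$&$I_5$
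\end{tabular}
\end{center}

To verify the last three columns, note that the discriminant of $f_h$ in $t$ is $16x^\mu R^2$, regarded as a form of degree $12$. The branch curve therefore has an $A_{\mu+1}$ point at $(x,t)=(0,0)$. For $h=2$ it has an $A_5$ point at $(\infty,\infty)$, and for $h\ge4$ it has an $A_{\mu-1}$ point at $(\infty,-1)$. For each nonzero root $x_0$ of $R$ it contains the line $x=x_0$, which meets the rest of the curve transversally at $t=0$ and $t=\infty$. There are no other singular points.

Apart from these lines, the branch curve is
\[
t=\frac PQ\cdot\frac{1-v}{1+v},\qquad v^2=x^\mu .
\]
The remaining singular fibers come from the remaining critical points of $t$ on this curve. We list them, putting $x=w^2$ when $\mu$ is odd.

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{llll}
$h$&$t$&Remaining critical points&Approximate values of $t$\\ \hline
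2&$-x,\quad-\frac{x(x^2-1)^2}{(x^2+1)^2}$&$x^4+8x^2-1=0$&$\pm0.21,\ \pm4.68i$\\
4&$-\frac{w^2(w^2+w+1)}{(w+1)^2(w^2-w+1)}$&$w^3-2w^2-w-1=0$&$-1.05,\ 0.13\pm0.13i$\\
5&$\frac x{1-x},\quad\frac{x(x+1)^2(1-x)}{(x^2+1)^2}$&$x^3-7x^2+x+1=0$&$-1.08,\ -0.16,\ 0.36$\\
6&$-\frac{w^2(w^2+\tau w+1)^2}{(w+1)^2(w^2-\bar\tau w+1)^2}$&$2w(w+\tau)^2+\tau=0$&$-0.87,\ -0.13\pm0.17i$
\end{tabular}
\end{center}

In each row the critical points are simple and have distinct $x$-coordinates. Their values of $t$ are distinct and differ from $0,-1,\infty$. So the remaining singular fibers have type $I_1$.

The pencil for $h=3$ has a reflection point. Put
\[
\delta=\sqrt{-7},\qquad\alpha=\frac{3+\delta}8,\qquad\beta=-\frac{1+3\delta}8,\qquad\gamma=\alpha+\beta,
\]
so that $\alpha^2-\beta^2=1$. With $t=s^2$, define
\[
C(x,s)=(x-\alpha)(x-\beta)+\gamma s(x-\alpha)+\beta^2s^2,\qquad f_3=(x^2-t)\,C(x,s)\,C(x,-s).
\]
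The conic $C=0$ is smooth. The map $(x,s)\mapsto(x,s^2)$ is injective on it, and is an immersion except at $(\alpha,0)$, where the image has an $A_2$ point. We have
\[
C(x,1)=x^2-1,\qquad C(x,-1)=(x-\gamma)^2,\qquad C(x,x)=\alpha\beta(x-1)^2,
\]
and the roots of $C(x,-x)$ are $-1$ and $(7+\delta)/14$. The critical values of $s$ on the conic are $-1$ and $(7-\delta)/14$. The singular fibers over finite $t$ are therefore
\[
\theta(1,1,3)\text{ at }0,\qquad\theta(1,2,4)\text{ at }1,\qquad I_2\text{ at }\tfrac{3+\delta}{14},\qquad I_1\text{ at }\tfrac{3-\delta}{14}.
\]
The last two have their nodes at $x=(7+\delta)/14$ and $x=(7-3\delta)/56$.

At infinity, substitute $t=z^{-2}$, $x=\xi/z$, $y=\upsilon/z^3$. The limit is the smooth curve
\[
\upsilon^2=(\xi^2-1)\big((\xi^2+\beta^2)^2-\gamma^2\xi^2\big),
\]
and the monodromy is $(\xi,\upsilon)\mapsto(-\xi,-\upsilon)$. This involution has two fixed points, so topologically it exchanges the two handles. Thus $\infty$ is a reflection point and $H$ is a sum of two regular representations. In particular the component group $\Phi_\infty$, which is the torsion of $H/(T_\infty-1)H$ \cite{SGA7}, is zero. Also
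\begin{equation}\label{eqn:forms}
dx/y=z^2\,d\xi/\upsilon,\qquad x\,dx/y=z\,\xi\,d\xi/\upsilon,
\end{equation}
so the Hodge degree is $3/2$. Finally, $f_3$ is cubic in $t$, with coefficients of degrees $0,2,4,6$ in $x$. Hence $Y$ is birational to a rational elliptic surface over the $x$-line, and again $V^\Gamma=0$.

All five pencils have a section, over $x=0$ or $x=\infty$, and all have $\sum r_t=8$.

\subsection{Their torsion sections}

\begin{lemma}\label{lem:torsion}
For $h=2,3,4,5,6$, the Mordell-Weil group of the pencil $f_h$ is cyclic of order $13,14,24,20,15$ respectively. It surjects onto every $\Phi_t$. No nonzero element is toric at a cusp of rank one.
\end{lemma}

\begin{proof}
The group has rank $\sum r_t-8=0$, so it equals $M$. The nontrivial groups $\Phi_t$ are cyclic, of orders
\[
(13,13),\quad(7,14,2),\quad(24,8,3),\quad(20,5,4),\quad(15,3,5).
\]
Each prime $p$ which occurs divides exactly two of these orders, and to the same power $p^a$. By \eqref{eqn:lattice}, the $p$-part of $M$ has order $p^a$.

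For odd $p$ we have $a=1$. The prime $2$ occurs for $h=3,4,5$. In these cases $f_h$ has an irreducible quartic factor over $\CC(t)$, so $M$ has exactly one element of order two, given by the other two roots. Thus $M$ is cyclic. A generator of its $p$-part generates the $p$-part of at least one of the two component groups. Being isotropic, it also generates that of the other. This proves the first two assertions.

It suffices to prove the last assertion for one element of each prime order. The two roots which give the element of order two do not collide at a fiber $I_k$, so (a) applies.

For $h\ne3$, let $o$ be the section $(x,y)=(0,tQ(0))$ and let $\bar o$ be its hyperelliptic conjugate. For $h=2$, the nonzero class $o-\bar o$ has order $13$. For $h\ge4$, equation \eqref{eqn:two squares} shows that $y-P-tQ$ and $y+P-tQ$ cut out tricanonical divisors
\[
o+Z+\mu\,o_\infty\qquad\text{and}\qquad(\mu+1)\,o+Z .
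\]
Here $o_\infty$ is a section over $x=\infty$, and $Z$ is the sum of the Weierstrass points over the nonzero roots of $R$. Consequently
\[
\mu(o-o_\infty)\sim0,\qquad(\mu+1)(o-\bar o)\sim0 .
\]
So $o-o_\infty$ has order $3$ for $h=4$ and order $5$ for $h=6$, while $o-\bar o$ has order $5$ for $h=5$ and order $3$ for $h=6$. Test (b) applies to these classes at every cusp of rank one, with the exception of $o-o_\infty$ at $t=-1$. There that class generates $\Phi_t$, so it is not even narrow.

For $h=3$, test (b) applies to the difference of the two sections over $x=\infty$. This class is nonzero and is narrow at the fiber $I_2$, so it has order $7$.
\end{proof}

\subsection{The Picard number of the generic fiber}

\begin{lemma}\label{lem:rho}
Suppose that Proposition~\ref{prop:construction} applies to a family isogenous to $J$. Suppose also that either $f=f_3$, or $f$ is quadratic in $t$ with stable fibers and the nodes of its fibers $I_k$ have at least three distinct $x$-coordinates. Then $\rho=1$.
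\end{lemma}

\begin{proof}
A class in $(\wedge^2V)^\Gamma$ is a Hodge class, so it defines a rational endomorphism $\epsilon$ of $J$. We must show that $\epsilon\in\QQ$. In the basis $dx/y$, $x\,dx/y$, it acts on the Hodge bundle by a matrix of polynomials in $t$. Regularity at infinity makes this matrix constant. For $f_3$ it also makes $dx/y$ an eigenvector, by \eqref{eqn:forms}.

At a fiber $I_k$ with node over $x_0$, the endomorphism preserves the torus and acts on it by a rational scalar. So it preserves the line of forms without residue, which is spanned by $(x-x_0)\,dx/y$. In all cases the matrix has three distinct eigenlines. It is therefore scalar, and the scalar is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take the pencil $f_h$ and $G=M$. By Lemmas~\ref{lem:index} and~\ref{lem:torsion}, we have $m_t=1$ at every cusp of rank one, and also at the reflection point of $f_3$. At the two fibers of type $\theta$ we have $\Lambda\cap W_t=N_tH$, so (P) holds, and $m_t=|M|/|\Phi_t|$. These two values of $m_t$ are $1$ and $h-1$.

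Proposition~\ref{prop:construction} gives a CY3 $X_h$ with a banana fiber, and Lemma~\ref{lem:rho} gives $\rho=1$. By \eqref{eqn:b2} and \eqref{eqn:euler}, $h^{1,1}=2+(h-2)=h$ and $h^{2,1}=0$. The statements about the fibers and the section of $X_2$ follow as well.

Since $M$ consists of all the $\Gamma$-invariant elements of $V/H$, we have $\Lambda=\sum_{T\in\Gamma}(T-1)H$. The monodromies at the cusps generate $\Gamma$, so
\[
\Lambda=\sum_{\text{cusps}}N_tH=\sum_{\text{cusps}}(\Lambda\cap W_t).
\]
Hence $X_h$ is simply connected.
\end{proof}

\subsection{A CY3 with Hodge numbers $(2,1)$}
As for the pair $(3,2)$, we use a group $G$ with nontrivial monodromy. Let $f=F_0F_1F_2$, where
\[
F_0=(x-3)(x-5),\qquad F_1=x^2-t,\qquad F_2=F_0F_1-(x-2)^4 .
\]
Then $F_2=-(t+9)x^2+(8t+32)x-(15t+16)$ is quadratic in $x$, with discriminant $4(t-7)(t-16)$. Let $a,a'$ be the Weierstrass points over the roots of $F_2$, and let $w_3,w_5$ be those over $x=3,5$. Let $o$ be the section $x=2$, $y=F_2(2,t)$.

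The identity $y^2-F_2^2=F_2\cdot(x-2)^4$ shows that $4o+a+a'$ is tricanonical. Therefore
\[
g=[o-a]+[w_3-w_5]\qquad\text{satisfies}\qquad2g=[o-\bar o],\quad4g=[a-a'] .
\]
So $g$ has order eight. Exchanging $a$ and $a'$ sends $g$ to $5g$, and hence $G=\langle g\rangle$ is $\Gamma$-stable. The singular fibers and the local behavior of $G$ are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lllccc}
$t$&Colliding roots&Fiber&$|\Phi_t|$&$[G:G_t^0]$&$|G_t^\tor|$\\ \hline
$0$&both roots of $F_1$&$I_1$&1&1&1\\
$4$&one each of $F_1,F_2$&$I_8$&8&8&1\\
$7,\,16$&both roots of $F_2$&$I_1$&1&2&2\\
$9,\,25$&one each of $F_0,F_1$&$I_2$&2&2&1\\
$\infty$&$F_0$ with $F_2$, and both roots of $F_1$&$\theta(1,2,2)$&8&8&1
\end{tabular}
\end{center}

We justify the last two columns. At $t=4$ and $t=\infty$, test (a) shows that $4g$ is not narrow, so $G^0_t=0$. At $t=0,9,25$, it shows that $4g$ is not toric. At these three points $[o-a]$ is narrow by (b), while $[w_3-w_5]$ is narrow only at $t=0$. At $t=7,16$, the element $g$ is not single valued and so is not narrow. There $2g$ is narrow but not toric by (b), and $4g$ is toric by (a).

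By Lemma~\ref{lem:index}, every $m_t$ equals one and (P) holds. Lemma~\ref{lem:rho} gives $\rho=1$, and $\sum r_t=8$. The resulting CY3 has Hodge numbers $(2,1)$.

Together with Proposition~\ref{prop:inequality}, Section~\ref{sec:products} and Theorem~\ref{thm:rigid}, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Nano-manifolds of banana type}\label{sec:banana}

Let $X$ be of banana type with $n$ singular fibers. Each is a cusp with $r_t=2$, $m_t=1$ and $e(F_t)=2$. Since $K_X$ is trivial, the Hodge degree is two. Lemma~\ref{lem:decomposition} gives
\begin{equation}\label{eqn:banana}
h^{1,1}=\rho+2n-7,\qquad h^{2,1}=\rho+n-7 .
\end{equation}
The rational endomorphisms of the family act faithfully on the plane $W_t$, and the Rosati involution is the adjoint for $q_t$. Hence $\rho\le3$. If $\rho=3$, then the endomorphism algebra is $M_2(\QQ)$.

For a nano-manifold this leaves $(n,\rho)=(4,3),(5,2),(6,1),(5,3)$. The corresponding Hodge numbers are $(4,0)$, $(5,0)$, $(6,0)$ and $(5,1)$. The first case is realized in \cite{BP}. We exclude the last and construct the other two.

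\subsection{The pair $(5,1)$ does not occur}\label{subsec:51}
Suppose that $(n,\rho)=(5,3)$. The family is then isogenous to $E\times E$ for a semistable elliptic fibration $E$ of Hodge degree one with five singular fibers $I_{k_t}$. Thus $\sum k_t=12$, and the same holds for any fibration isogenous to $E$.

Localize at $2$, and let $\mathcal R\subset M_2(\ZZ_{(2)})$ be the algebra generated by the monodromy of $E$. It acts on $\Lambda\otimes\ZZ_{(2)}$. We will find a cusp with $N_t\in2\mathcal R$. This makes $m_t$ even, which is a contradiction. Let $e_{ij}$ denote the matrix units.

Suppose first that $E$ has no section of order two. Then the monodromy modulo $2$, being generated by transvections, is all of $SL_2(\mathbb F_2)$. So $\mathcal R=M_2(\ZZ_{(2)})$. One of the five numbers $k_t$ is even, and we are done.

Suppose next that $E$, after an isogeny, has full 2-torsion. The map to the modular curve $X(2)$ has degree two, so it is ramified over exactly one of the three cusps. Among the $N_t$ we thus find $2n_1$, $2n_2$ and $4n_3$, where in a suitable basis
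\[
n_1\equiv e_{12},\qquad n_2\equiv e_{21},\qquad n_3\equiv1+e_{12}+e_{21}\pmod 2 .
\]
The elements $4n_1,4n_2,4n_1n_2,4n_2n_1$ of $\mathcal R$ span $4M_2(\ZZ_{(2)})$. Hence $2n_3\in\mathcal R$ and $4n_3\in2\mathcal R$.

In the remaining case, $E$ gives a map of degree four to $X_0(2)$. Write $N_t=d_tn_t$, where $d_t$ is the ramification index. According to the cusp of $X_0(2)$, the matrix $n_t$ is conjugate under $\Gamma_0(2)$ to $e_{12}$ or to $-2e_{21}$. Every $n_t$ lies in the lattice $\mathcal J$ spanned by $e_{12},2e_{21},2e_{11},2e_{22}$.

Over each cusp of $X_0(2)$ some $d_t$ is odd, since otherwise $E$ or the 2-isogenous fibration would have full 2-torsion. So $\mathcal R$ contains elements $n_1,n_2$ of both kinds. They span $\mathcal J/\mathcal J^2$, and the products $n_1n_2,n_2n_1$ span $\mathcal J^2/\mathcal J^3$, where $\mathcal J^3=2\mathcal J$. Therefore $\mathcal J\subset\mathcal R$. The five numbers $d_t$ add up to eight, so one of them is even, and again $N_t\in2\mathcal R$.

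\subsection{The pair $(5,0)$}
Consider the pencil
\[
y^2=t^2(x^6+4x)-10tx^3+4x^5+1 .
\]
It is invariant under $(x,t)\mapsto(\zeta x,\zeta^2t)$ for $\zeta^5=1$. At $t=1$ the right side is $(x-1)^2(x^2+3x+1)^2$, and its discriminant in $t$ is $-16x(x^5-1)^2$. So the five fibers over $t^5=1$ have type $\theta(1,1,2)$. They account for all $20$ zeros of the discriminant in $x$, and the other fibers are smooth.

Here $\bigoplus\Phi_t=\ZZ_5^5$ and $\sum r_t-8=2$, so $M\ne0$ by \eqref{eqn:lattice}. The symmetry of order five fixes a nonzero element $g\in M$. The image of $g$ is nonzero in one $\Phi_t$, and hence in all five.

Take $G=\langle g\rangle$. By Lemma~\ref{lem:index}, every $m_t$ equals one and (P) holds. We obtain a CY3 of banana type with $n=5$. Equation~\eqref{eqn:banana} forces $\rho\ge2$, and \S\ref{subsec:51} excludes $\rho=3$. Its Hodge numbers are therefore $(5,0)$.

\subsection{The pair $(6,0)$}
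Consider the matrices
\[
B=\begin{pmatrix}0&0&-1&0\\0&0&0&-1\\1&0&-1&0\\0&1&0&-1\end{pmatrix},\qquad
D=\begin{pmatrix}0&1&-1&-2\\1&0&0&0\\0&0&-1&-1\\0&0&0&1\end{pmatrix},\qquad
S=\begin{pmatrix}1&-1\\-1&-2\end{pmatrix}.
\]
Both $B$ and $D$ preserve the alternating form $\left(\begin{smallmatrix}0&S\\-S&0\end{smallmatrix}\right)$ on $V=\QQ^4$, and the lattice
\[
\Lambda=\{v\in\ZZ^4:v_1+v_2+v_3+v_4\equiv0\bmod3\}.
\]
Direct computation gives $B^2+B+1=0$, $\rk(B-D)=2$ and $\operatorname{tr}(D^{-1}B)=1$. So $B$ and $D^{-1}B$ have order three. Moreover
\[
N=D^2-1=\begin{pmatrix}0&S\\0&0\end{pmatrix},
\]
and $D$ acts on $W=NV=\QQ^2\oplus0$ by exchanging the two coordinates.

The triple $(B^{-1},D,D^{-1}B)$ defines a local system on $\PP^1$ minus three points. Pull it back along the tetrahedral cover $\PP^1\to\PP^1/A_4$, with ramification orders $(3,2,3)$. The pullback has exactly six singular points, each with local monodromy conjugate to $D^2$. Its monodromy group $\Gamma$ is the normal closure of $D^2$ in $\langle B,D\rangle$.

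\begin{lemma}
The group $\Gamma$ is absolutely irreducible. The pulled back local system $\Lambda$ is the homology of a polarized family of Abelian surfaces of Hodge degree two.
\end{lemma}

\begin{proof}
Write $V_\CC=\CC^2\otimes\CC^2$ according to the block structure. The matrices $B^iNB^{-i}$ span $\mathfrak{sl}_2\otimes S$, and since $S^2+S=3$ they generate the algebra $M_2(\CC)\otimes\CC[S]$. A nonzero proper $\Gamma$-stable subspace is therefore of the form $\CC^2\otimes w$ for an eigenvector $w$ of $S$. Its image under $D$ is also $\Gamma$-stable, so exchanging the coordinates of $w$ must give another eigenvector. This is impossible, because the eigenvectors are $(1,c)$ with $c^2-3c-1=0$.

The centralizers of $B$, $D$ and $D^{-1}B$ have dimensions $8$, $4$ and $6$. These add up to $4^2+2$, so the local system on the quotient line is rigid \cite[Theorem~1.1.2]{Katz}. An irreducible rigid local system whose local eigenvalues have absolute value one underlies a polarized complex variation of Hodge structure \cite{Simpson}. This variation is unique up to a shift of indices \cite{Deligne}. By uniqueness, it is a rational variation, polarized up to sign by our alternating form.

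The semisimple part of $D$ is an automorphism of the limit mixed Hodge structure. It splits the lowest weight piece $W$ into two rational lines. So $W$ is of Tate type, and so is $V/W\cong W(-1)$. The Hodge numbers of the variation are thus $(2,2)$, in adjacent degrees, and $\Lambda$ defines a family of Abelian surfaces.

The Hodge line bundle $\lambda$ of the pullback is $A_4$-linearized. Hence it is a power $K_{\PP^1}^{\,j}$ twisted by a character of $A_4$, and such characters are trivial on involutions. An involution acts on the fiber of $\lambda$ at a cusp which it fixes by $\det(D|_W)=-1$. So $j$ is odd and $\deg\lambda\equiv2\bmod4$. For a semistable family of Abelian surfaces over $\PP^1$ with $n$ singular fibers, the Arakelov inequality \cite{Deligne} reads $0\le\deg\lambda\le n-2$. Here $n=6$, so $\deg\lambda=2$.
\end{proof}

We have $N\Lambda=S\ZZ^2\oplus0=\Lambda\cap W$. The Gram matrix of this lattice is $S^2=\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right)$, which is reduced and not diagonal. So all six cusps have $m_t=1$ and satisfy (P). Absolute irreducibility gives $V^\Gamma=0$ and $\rho=1$. Proposition~\ref{prop:construction} yields a CY3 of banana type with Hodge numbers $(6,0)$.

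The sum of the lattices $\Lambda\cap W_t$ is $\Gamma$-stable, so it contains every translate of $\Lambda\cap W$ under $\langle B,D\rangle$. In particular it contains $S\ZZ^2\oplus S\ZZ^2$, which has index three in $\Lambda$. It also contains $D(0,0,1,-1)=(1,0,0,-1)$, which lies outside that sublattice. The sum is therefore all of $\Lambda$, and the threefold is simply connected. This completes the proof of Theorem~\ref{thm:banana}.\qed

\end{document}
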